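\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{remar}[prop]{Remark}
\newtheorem{cor}[prop]{Corollary}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\newcommand{\CC}{\mathbb C}
\newcommand{\oF}{\mathfrak o_F}
\newcommand{\pF}{\mathfrak p_F}
\newcommand{\MM}{\mathbf M}
\newcommand{\Mo}{\mathfrak M}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ss}{\mathcal S}
\newcommand{\brac}[2]{\langle #1,#2\rangle_K}
\title{Conductors and supports of representations of $\GL_N(\oF)$}
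\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\tableofcontents
\pagebreak

\section{Introduction}
Throughout, $F$ is a non-Archimedean local field with ring of integers $\oF$, maximal ideal $\pF$ and residue field of $q$ elements. We put $G=\GL_N(F)$, $K=\GL_N(\oF)$ and $L=\oF^N$. Representations are smooth and complex. If $\pi$ is an irreducible representation of $G$, then $a(\pi)$ denotes the exponent of its conductor.

Pa\v sk\=unas \cite{pas} proved that a supercuspidal representation of $G$ contains exactly one irreducible representation of $K$ which determines its inertial class, and so determines its Langlands parameter on inertia. We ask what an \emph{arbitrary} irreducible representation of $K$ knows about the representations of $G$ containing it.

\begin{defi} Let $\tau$ be an irreducible representation of $K$. Its \textbf{conductor} $a(\tau)$ is the least length of a finite $\oF$-module $A$ such that $\tau$ occurs in the space of functions on $\Hom_{\oF}(L,A)$.
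\end{defi}

\begin{defi} The \textbf{support} $\Ss(\tau)$ is the set of irreducible tempered representations of $G$ which contain $\tau$. Let $\mu$ be the Plancherel measure for $\vol K=1$. The \textbf{spectral measure} of $\tau$ is the probability measure
$$d\nu_\tau(\pi)=\frac{\dim\Hom_K(\tau,\pi)}{\dim\tau}\,d\mu(\pi).$$
\end{defi}

The number $a(\tau)$ is defined by permutation representations of finite groups, without reference to $G$. Our first theorem identifies it with a conductor on $G$. Put $c_N=\prod_{i=1}^N(1-q^{-i})$.

\begin{thm}\label{one} Let $\tau$ be any irreducible representation of $K$. If $q>2$, then
$$a(\tau)=\max\{a(\pi):\pi\mbox{ is irreducible and }\pi|_K\mbox{ contains }\tau\}.$$
If $q=2$, then the maximum lies between $a(\tau)-2$ and $a(\tau)$, and it can be smaller than $a(\tau)$. For every $q$ and every integer $t\ge1$,
\begin{equation}\label{tail}
\nu_\tau\{\pi:a(\pi)\le a(\tau)-t\}\le\frac{q^{1-t}}{(q-1)c_N}.
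\end{equation}
\end{thm}

The second theorem measures the support. We always have $\mu(\Ss(\tau))\le\dim\tau$, with equality exactly when the non-zero multiplicities of $\tau$ in tempered representations are all one, as they are for the types of \cite{pas}. We find the best exponent, independent of $N$, in the opposite inequality.

\begin{thm}\label{two} Suppose that $F$ has characteristic zero. There is $c=c(F,N)>0$ such that for every irreducible representation $\tau$ of $K$
$$\mu(\Ss(\tau))\ge c\,(\dim\tau)^{4/5}.$$
For any given exponent greater than $4/5$ the inequality is false for all large even $N$, even for those $\tau$ which occur only in supercuspidal representations.
\end{thm}

Thus a representation of $K$ which occurs in few inertial classes cannot be much larger than their types. Let $\WD(\pi)$ be the Weil--Deligne representation attached to $\pi$.

\begin{cor}\label{cor} Let $\tau$ be an irreducible representation of $K$, and let $\mathfrak s_1,\ldots,\mathfrak s_n$ be the inertial classes, cuspidal or not, in which it occurs.
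\begin{itemize}
\item[(i)] If $q>2$, the largest Artin conductor of $\WD(\pi)$, for $\pi$ containing $\tau$, is $a(\tau)$.
\item[(ii)] Suppose that $F$ has characteristic zero. Let $(J_i,\lambda_i)$ be a Bushnell--Kutzko type for $\mathfrak s_i$ with $J_i\subseteq K$. Then, with $C=C(F,N)$,
$$\dim\tau\le C\Big(\sum_i\dim\Ind_{J_i}^K\lambda_i\Big)^{5/4}.$$
\item[(iii)] Suppose that $F$ has characteristic zero. Then $\tau$ occurs in some tempered representation with multiplicity at most $C(\dim\tau)^{1/5}$. No smaller exponent works for all $N$.
\end{itemize}
\end{cor}

The work following Henniart \cite{hen} and Pa\v sk\=unas, such as \cite{nad,ln}, concerns representations which occur in a single inertial class. The restriction $\pi|_K$ was described for $N=2$ by Casselman \cite{cas}, and the part of it induced from a type is studied in \cite{sz,wang}. Upper bounds for multiplicities in a fixed $\pi$ are given in \cite{ggh}.

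The closest predecessor of Theorem \ref{one} is the theory of newforms \cite{jpss,aky}. There $\pi$ is fixed and $\tau$ varies, and the results of Atobe, Kondo and Yasuda give $a(\pi)=\min a(\tau)$. In particular the inequality $a(\pi)\le a(\tau)$ is theirs, although we include a short proof. The new assertions are that this bound is attained for every $\tau$ when $q>2$, and the estimate (\ref{tail}). If $\tau$ is inflated from the finite general linear group, then $a(\tau)$ is the strict tensor rank of Gurevich and Howe \cite{gh}. Over $\mathbb R$ and $\CC$ the link between conductors and Howe's degree of a $K$-type is due to Humphries \cite{hum}. The proof of Theorem \ref{two} uses Howe's orbit method \cite{howe}, in the spirit of \cite{nv}.

We should also say what is not proved. We do not determine the set $\Ss(\tau)$ itself, and we do not classify the typical representations of non-cuspidal classes. We obtain Theorem \ref{two} only in characteristic zero, though for every residual characteristic, and we do not find its best exponent for a fixed $N$.

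Section \ref{prelim} states the results that we quote. In section \ref{existence} we attach a finite module to $\tau$ and bound $a(\pi)$ from above. The lower bound comes from computing the Fourier transform of the character of $\tau$ in two ways. Section \ref{fourier} shows that most of its mass lies where $|\det|\ge q^{a(\tau)}$. Section \ref{key} shows that the part belonging to $\pi$ has a definite proportion of its mass where $|\det|\le q^{a(\pi)}$. For Theorem \ref{two}, section \ref{whit} bounds $\mu(\Ss(\tau))$ from below by a determinant formed from a coadjoint orbit. Section \ref{represent} compares this determinant with the size of the orbit, and section \ref{example} gives the extremal examples. The proofs are completed in section \ref{over}.

\section{Notation and Preliminaries}\label{prelim}
Let $\varpi$ be a prime element of $F$, with $|\varpi|=q^{-1}$, and let $v_F$ be the valuation. Let $\Mo=\MM(N,\oF)$ and $K_n=1+\varpi^n\Mo$. We fix a character $\psi$ of $F$ which is trivial on $\oF$ and not on $\pF^{-1}$. For an irreducible representation $\tau$ of $K$ we write $\chi_\tau$ for its character, $\brac{\tau}{\pi}=\dim\Hom_K(\tau,\pi)$, and
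$$e_\tau(k)=\dim\tau\cdot\chi_\tau(k^{-1}),$$
extended by zero to $G$. The constants implied by $\ll$, $\gg$, $\asymp$ and $O(1)$ depend only on $F$ and $N$.

\subsection{Plancherel measure}\label{planch}
For $f\in C_c^\infty(G)$ we have $\|f\|^2=\int\|\pi(f)\|_{HS}^2\,d\mu(\pi)$, see \cite{wal}. Applying this to $e_\tau$ and to the idempotent of $K_n$ gives
\begin{equation}\label{mass}
\int\brac{\tau}{\pi}\,d\mu(\pi)=\dim\tau,\qquad\int\dim\pi^{K_n}\,d\mu(\pi)=(K:K_n).
\end{equation}
An irreducible tempered representation is a full induced representation $\delta_1\times\cdots\times\delta_r$, with the $\delta_i$ square integrable. Twisting the $\delta_i$ by unitary unramified characters sweeps out a \emph{component} $\Theta$ of the tempered dual. Both $\pi|_K$ and $a(\pi)$ are constant on $\Theta$. By \cite{wal} and \cite{sha}, the restriction of $\mu$ to $\Theta$ is the image of the measure on the torus of twists whose density is a constant multiple of
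\begin{equation}\label{density}
\prod_{i<j}\left|\frac{L(1,\delta_i\times\check\delta_j)}{L(0,\delta_i\times\check\delta_j)}\right|^2.
\end{equation}

\subsection{Zeta integrals}\label{zeta}
Let $dx$ be the Haar measure on $\MM(N,F)$ with $\vol\Mo=1$, so that $dx=c_N|\det g|^Ndg$ on $G$. Put $\hat\Phi(y)=\int\Phi(x)\psi(\tr xy)\,dx$. Let $f$ be a matrix coefficient of an irreducible representation $\pi$, let $\check f(g)=f(g^{-1})$, and let
$$Z(\Phi,f,s)=\int_G\Phi(g)f(g)|\det g|^{s+(N-1)/2}dg.$$
We use the variable $T=q^{1/2-s}$. By \cite{gj} the integral converges for large $\mathrm{Re}\,s$, the quotient $Z(\Phi,f,s)/L(s,\pi)$ lies in $\CC[T,T^{-1}]$, and
\begin{equation}\label{fe}
\frac{Z(\hat\Phi,\check f,1-s)}{L(1-s,\check\pi)}=\varepsilon_\pi T^{a(\pi)}\frac{Z(\Phi,f,s)}{L(s,\pi)}.
\end{equation}
Here $L(s,\pi)^{-1}$ is a polynomial in $T$ and $L(1-s,\check\pi)^{-1}$ is a polynomial in $T^{-1}$, both with constant term $1$. The constant $\varepsilon_\pi$ is non-zero, and $|\varepsilon_\pi|=1$ if $\pi$ is unitary.

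Suppose that $\pi=\delta_1\times\cdots\times\delta_r$ is tempered. Number the factors so that $\delta_1,\ldots,\delta_u$ are the ones which are unramified twists of Steinberg representations, say $\delta_i=\mathrm{St}_{n_i}\otimes\chi_i\circ\det$. Put $w_i=\chi_i(\varpi)q^{-n_i/2}$. Then
\begin{equation}\label{Lfac}
L(s,\pi)=L_\pi(T):=\prod_{i=1}^u(1-w_iT)^{-1},
\end{equation}
and $L(1-s,\check\pi)=\overline{L_\pi(T)}$ on the circle $|T|=1$. The formulae of \cite{rs} give $L(s,\delta_i\times\check\delta_j)=1$ for $i\le u<j$. For $i<j\le u$ they give
\begin{equation}\label{Lratio}
\left|\frac{L(1,\delta_i\times\check\delta_j)}{L(0,\delta_i\times\check\delta_j)}\right|=q^{\min(n_i,n_j)/2}\,\frac{|w_i-w_j|}{|1-w_i\bar w_j|}.
\end{equation}

\subsection{Whittaker functions}
Let $U$ be the group of upper triangular unipotent matrices, and let $P$ be the group of matrices in $G$ with last row $e^*=(0,\ldots,0,1)$. Let $E$ be the matrix with ones just below the diagonal and zeros elsewhere, and put $\psi_U(u)=\psi(\tr Eu)$. We give $P$ and $U\backslash P$ right invariant measures. Left translation by $p$ multiplies the measure on $P$ by $|\det p|$.

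A tempered $\pi$ has a Whittaker model with respect to $\psi_U$, and $\int_{U\backslash P}|W|^2$ is the square of a $G$-invariant norm on it. For $f\in C_c^\infty(G)$ and $p\in P$ put
$$I_f(p)=\int_Uf(p^{-1}up)\psi_U(u)\,du,$$
and write $I_\tau=I_{e_\tau}$. The Whittaker--Plancherel formula (\cite{bp} \S2.14, see also \cite{lm}) says that there is $c_0>0$, independent of $\tau$, such that
\begin{equation}\label{wp}
I_\tau(p)=c_0\int_{\Ss(\tau)}\sum_W|W(p)|^2\,d\mu(\pi),
\end{equation}
where $W$ runs over an orthonormal basis of the $\tau$-isotypic part of $\pi$. With (\ref{mass}) this gives
\begin{equation}\label{total}
\int_{U\backslash P}I_\tau=c_0\,e_\tau(1).
\end{equation}

\subsection{The orbit method}\label{orbit}
In this subsection $F$ has characteristic zero. Let $\Omega$ be the completion of an algebraic closure of $F$, with ring of integers $\OO$. Vectors, matrices and their exterior powers carry the supremum norms for the standard bases. For $X\in\MM(N,\Omega)$ put
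$$D(X)=\max_{k\ge0}\|\wedge^k\ad X\|.$$
Adding an integral matrix to $X$ does not change $D(X)$. Adding a matrix of bounded norm changes it by a bounded factor.

There is $m\ge1$ with the following properties. We have $\exp(\varpi^n\Mo)=K_n$ for $n\ge m$. For every irreducible $\tau$ there is $X\in\MM(N,F)$ such that
\begin{equation}\label{kir}
\chi_\tau(\exp Y)=\dim\tau\int_K\psi(\tr kXk^{-1}Y)\,dk\qquad\mbox{for all }Y\in\varpi^m\Mo.
\end{equation}
We then say that $X$ \emph{belongs to} $\tau$. Every $X$ belongs to some $\tau$, and if $X$ belongs to $\tau$ then
\begin{equation}\label{dim}
\dim\tau\asymp D(X)^{1/2}.
\end{equation}
This follows from Kirillov theory \cite{howe}, \cite{jz}. For $n$ large, the irreducible representations of $K_n$ correspond to the $K_n$-orbits in $\MM(N,F)/\varpi^{-n}\Mo$. The dimension is the square root of the size of the orbit, and Kirillov's character formula holds on $\exp(2\varpi^n\Mo)$. The orbit of $X$ has size $D(\varpi^{2n}X)$. Finally $\tau|_{K_n}$ is a sum of at most $(K:K_n)$ irreducible representations, all conjugate under $K$.

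\section{Existence}\label{existence}
For a finite $\oF$-module $A$, let $\mathcal F(A)$ be the space of functions on $\Hom_{\oF}(L,A)$, with $(k\phi)(h)=\phi(h\circ k)$. Since $\mathcal F(L/\varpi^nL)$ contains the regular representation of $K/K_n$, the number $a(\tau)$ is defined for every $\tau$.

The next proposition is the analogue over $\oF$ of the $\eta$-correspondence of \cite{gh}. Its proof uses the calculus of relations, as in \cite{knop}.

\begin{prop}\label{module} For every irreducible $\tau$ there is a finite module $A(\tau)$, of length $a(\tau)$, such that $\tau$ occurs in $\mathcal F(B)$ if and only if $A(\tau)$ embeds in $B$. The representation $\sigma(\tau)=\Hom_K(\tau,\mathcal F(A(\tau)))$ of $\Aut A(\tau)$ is irreducible, and the pair $(A(\tau),\sigma(\tau))$ determines $\tau$.
\end{prop}
\begin{proof} By the uniqueness of projective covers, two homomorphisms from $L$ to a finite module lie in the same $K$-orbit if and only if they have the same image. Hence $\Hom_K(\mathcal F(A),\mathcal F(B))$ is spanned by the operators
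$$(T_R\phi)(h')=\sum_{h\,:\,(h,h')(L)\subseteq R}\phi(h),$$
where $R$ runs over the submodules of $A\oplus B$. Such an $R$ identifies a subquotient $Q$ of $A$ with a subquotient of $B$, and $T_R$ factors through $\mathcal F(Q)$.

Choose $A$ of length $a(\tau)$ with $\tau$ in $\mathcal F(A)$. If $\tau$ occurs in $\mathcal F(B)$, then some $T_R$ is non-zero on the $\tau$-isotypic part, so $\tau$ occurs in $\mathcal F(Q)$. Minimality gives $Q=A$. So $A$ is a subquotient of $B$, and is therefore isomorphic to a submodule of $B$. Conversely, an embedding of $A$ in $B$ embeds $\mathcal F(A)$ in $\mathcal F(B)$.

Now take $B=A$. The non-zero spaces $\Hom_K(\tau,\mathcal F(A))$ are pairwise non-isomorphic simple modules over $\End_K\mathcal F(A)$. If $A(\tau)\cong A$, then $T_R$ acts on this space by zero unless $Q=A$, that is, unless $R$ is the graph of an automorphism. This gives the remaining assertions.
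\end{proof}

\begin{prop}\label{upper} If $\pi$ is irreducible and contains $\tau$, then $a(\pi)\le a(\tau)$.
\end{prop}
\begin{proof} Let $d=a(\tau)$. By minimality $\tau$ occurs in the functions on the surjections $L\to A(\tau)$, and these form a single $K$-orbit. Let $L'$ be the kernel of one of them, and let $\Phi$ be the characteristic function of $1+\Hom_{\oF}(L,L')$. The stabiliser $K'$ of that surjection is the intersection of $K$ with the support of $\Phi$. Since $\pi^{K'}\ne0$, there is a matrix coefficient $f$ of $\pi$ equal to $1$ on $K'$.

The function $\Phi$ is supported in $\Mo$, so $Z(\Phi,f,s)$ is a power series in $T$ with constant term $\vol K'\ne0$. Hence the right side of (\ref{fe}) has a non-zero term of degree $a(\pi)$. The function $\hat\Phi$ is supported on $\{y:yL'\subseteq L\}$, where $|\det y|\le q^d$. Hence the left side of (\ref{fe}) has no terms of degree greater than $d$.
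\end{proof}

\section{Fourier transforms of characters}\label{fourier}
Fix $\tau$. Let $\Phi(k)=\chi_\tau(k^{-1})$ for $k\in K$, and extend $\Phi$ by zero to $\MM(N,F)$. Put
$$M_j=c_N^{-1}\int_{|\det y|=q^j}|\hat\Phi(y)|^2dy.$$
By Parseval's identity $\sum_jM_j=1$.

\begin{lem}\label{random} If $x$ is uniformly distributed in $\MM(n,\oF)$, then $v_F(\det x)\ge t$ with probability at most $q^{1-t}/(q-1)$.
\end{lem}
\begin{proof} We may assume $n\ge1$. Reducing one column at a time shows that $v_F(\det x)$ is a sum of independent variables $\xi_1,\ldots,\xi_n$, where $\xi_i\ge j$ with probability $q^{-ij}$. Conditioning on $\xi_2,\ldots,\xi_n$, we bound the probability by the expectation of $q^{-t+\xi_2+\cdots+\xi_n}$. This is
$$q^{-t}\prod_{i=2}^n\frac{1-q^{-i}}{1-q^{1-i}}\le\frac{q^{-t}}{1-q^{-1}}.\qedhere$$
\end{proof}

\begin{prop}\label{geom} For $t\ge1$ we have $\sum_{j\le a(\tau)-t}M_j\le q^{1-t}/(q-1)$.
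\end{prop}
\begin{proof} Since $\Phi$ is supported in $\Mo$, the function $\hat\Phi$ is constant on the cosets of $\Mo$. Suppose that $\hat\Phi(y)\ne0$, and put $A_y=(yL+L)/L$. The function
$$k\mapsto\hat\Phi(yk)=\int_K\chi_\tau(x^{-1}k)\psi(\tr xy)\,dx$$
is a non-zero linear combination of matrix coefficients of $\tau$. It depends only on the homomorphism $L\to A_y$ induced by $yk$. So $\tau$ occurs in $\mathcal F(A_y)$, and the length $l$ of $A_y$ is at least $a(\tau)$.

Multiplying on both sides by elements of $K$, we may bring the coset $y+\Mo$ to the form
$$\diag(\varpi^{-l_1},\ldots,\varpi^{-l_k},0,\ldots,0)+\Mo,\qquad l_i\ge1,\quad\sum l_i=l.$$
For an element $z$ of this coset, $|\det z|=q^l|\det x|$, where $x$ is the Schur complement of the upper left $k\times k$ block of $z$. If $z$ is uniformly distributed, then $x$ is uniformly distributed in $\MM(N-k,\oF)$. By Lemma \ref{random}, the proportion of the coset on which $|\det z|\le q^{a(\tau)-t}$ is at most $q^{1-t}/(q-1)$. Now sum over the cosets.
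\end{proof}

For tempered $\pi$ we expand the $\gamma$-factor in descending powers of $T$:
$$\gamma_\pi(T)=\varepsilon_\pi T^{a(\pi)}\prod_{i=1}^u\frac{1-w_iT}{1-\bar w_iT^{-1}}=\sum_j\gamma_j(\pi)T^j.$$
The series converges on $|T|=1$, and there $|\gamma_\pi|=1$.

\begin{prop}\label{spec} For every $j$ we have $M_j=\int|\gamma_j(\pi)|^2\,d\nu_\tau(\pi)$.
\end{prop}
\begin{proof} Define $\Psi_j\in C_c^\infty(G)$ by $\Psi_j(g^{-1})=\hat\Phi(g)|\det g|^{N/2}$ if $|\det g|=q^j$, and by zero otherwise. Then $\|\Psi_j\|^2=M_j$. If $f(g)=\langle\pi(g)v,\check v\rangle$, then
$$Z(\Phi,f,s)=\langle\pi(\Phi)v,\check v\rangle,\qquad Z(\hat\Phi,\check f,1-s)=\sum_j\langle\pi(\Psi_j)v,\check v\rangle T^j.$$
So (\ref{fe}) says that $\pi(\Psi_j)=\gamma_j(\pi)\pi(\Phi)$. Since $\|\pi(\Phi)\|_{HS}^2=\brac{\tau}{\pi}/\dim\tau$, the result follows from the Plancherel formula for $\Psi_j$.
\end{proof}

\section{Key}\label{key}
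Unramified factors of $\pi$ move some of the mass of $\gamma_\pi$ into degrees above $a(\pi)$. We have to bound this loss on each component. In this section $\|\cdot\|$ is the $L^2$ norm for the Haar probability measure on $|T|=1$.

\begin{lem}\label{square} For every component $\Theta$ we have $\int_\Theta\|L_\pi\|^2d\mu(\pi)\le c_N^{-1}\mu(\Theta)$.
\end{lem}
\begin{proof} By (\ref{density}) and (\ref{Lratio}), the point $w=(w_1,\ldots,w_u)$ is distributed on a product of circles $|w_i|^2=\rho_i\le q^{-1}$, with density proportional to
$$\frac{\prod_{i<j}|w_i-w_j|^2}{\prod_{i,j}(1-w_i\bar w_j)}=\sum_\lambda|b_\lambda(w)|^2.$$
Here $\lambda$ runs over the partitions with at most $u$ parts, $b_\lambda(w)=\det(w_i^{\lambda_j+u-j})$, and the equality is Cauchy's identity, \cite{mac} I.4. The density is invariant under simultaneous rotation of the $w_i$. So we may replace $\|L_\pi\|^2$ by $\prod_i|1-w_i|^{-2}$.

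By Pieri's rule, \cite{mac} I.5,
$$b_\lambda(w)\prod_i(1-w_i)^{-1}=\sum_\kappa b_\kappa(w),$$
where the sum is over $\kappa_1\ge\lambda_1\ge\kappa_2\ge\cdots\ge\kappa_u\ge\lambda_u$. Distinct $b_\kappa$ have no monomial in common, so they are orthogonal on the product of circles. The mean of $|b_\kappa|^2$ is $\sum_{s\in S_u}\prod_i\rho_{s(i)}^{\kappa_i+u-i}$. Put $g_i=\kappa_i-\kappa_{i+1}$, with $\kappa_{u+1}=0$. A given $\kappa$ arises from $\prod_i(g_i+1)$ partitions $\lambda$. Therefore the average of $\|L_\pi\|^2$ over $\Theta$ is
$$\frac{\sum_s\sum_\kappa\prod_i(g_i+1)\rho_{s(i)}^{\kappa_i+u-i}}{\sum_s\sum_\kappa\prod_i\rho_{s(i)}^{\kappa_i+u-i}}.$$
Fix $s$, and put $t_i=\rho_{s(1)}\cdots\rho_{s(i)}\le q^{-i}$. Then $\prod_i\rho_{s(i)}^{\kappa_i}=\prod_it_i^{g_i}$, and the $g_i$ run independently over the non-negative integers. So the ratio of the two sums over $\kappa$ is $\prod_{i\le u}(1-t_i)^{-1}\le c_N^{-1}$. This holds for each $s$, and the lemma follows.
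\end{proof}

\begin{prop}\label{low} For every component $\Theta$,
$$\int_\Theta\sum_{j\le a(\pi)}|\gamma_j(\pi)|^2d\mu(\pi)\ge c_N\,\mu(\Theta).$$
\end{prop}
\begin{proof} On the unit circle $\gamma_\pi L_\pi=\varepsilon_\pi T^{a(\pi)}\overline{L_\pi}$. This function has norm $\|L_\pi\|$ and involves only the powers $T^j$ with $j\le a(\pi)$. Its inner product with $\gamma_\pi$ is the constant term of $L_\pi$, which is $1$. So the Cauchy--Schwarz inequality gives
$$\sum_{j\le a(\pi)}|\gamma_j(\pi)|^2\ge\|L_\pi\|^{-2}.$$
Now average over $\Theta$, using the convexity of $x\mapsto1/x$ and Lemma \ref{square}.
\end{proof}

\section{Whittaker vectors}\label{whit}
\begin{prop}\label{plower} If $p\in P$ and $I_\tau(p)\ne0$, then $\mu(\Ss(\tau))\gg|\det p|$.
\end{prop}
\begin{proof} Let $U_p=K\cap p^{-1}Up$, let $\psi_p(k)=\psi_U(pkp^{-1})$, and let $n_p$ be the multiplicity of $\psi_p$ in $\tau|_{U_p}$. Then
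$$I_\tau(p)=\vol(U\cap pKp^{-1})\,n_p\dim\tau,$$
so $n_p\neq0$. Let $B$ be the image of $p(P\cap K)$ in $U\backslash P$. The function $I_\tau$ is constant on $B$, and
$$\vol(B)\vol(U\cap pKp^{-1})=\vol(p(P\cap K))=|\det p|\vol(P\cap K).$$

If $W$ lies in the $\tau$-isotypic part of $\pi$, then $k\mapsto W(pk)$ lies in the $\tau$-isotypic part of $\Ind_{U_p}^K\psi_p$, which has dimension $n_p\dim\tau$. So restriction to $B$ is an operator of rank at most $n_p\dim\tau$ on the $\tau$-isotypic part of $\pi$. Its norm is at most $1$. Hence $\sum_W\int_B|W|^2\le n_p\dim\tau$. Integrating (\ref{wp}) over $B$ we obtain
$$|\det p|\vol(P\cap K)\,n_p\dim\tau\le c_0\,\mu(\Ss(\tau))\,n_p\dim\tau.\qedhere$$
\end{proof}

From here to the end of section \ref{example}, $F$ has characteristic zero.

\begin{defi} For $X\in\MM(N,\Omega)$ let $\Delta^+(X)$ be the supremum of
$$|\det(v,Zv,\ldots,Z^{N-1}v)|$$
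over $v\in\OO^N$ and $Z\in X+\MM(N,\OO)$. Let $\Delta^-(X)=\Delta^+({}^tX)$.
\end{defi}

\begin{prop}\label{krylov} If $X$ belongs to $\tau$, then $\mu(\Ss(\tau))\gg\max\{\Delta^+(X),\Delta^-(X)\}$.
\end{prop}
\begin{proof} The automorphism $g\mapsto{}^tg^{-1}$ preserves $K$ and $\mu$, and replaces $X$ by $-{}^tX$. So it is enough to treat $\Delta^-$.

Let $\mathfrak u\subset\mathfrak q$ be the Lie algebras of $U$ and $P$. The trace form identifies $\mathfrak q^*$ with $\MM(N,F)$ modulo the matrices supported in the last column. The polynomial
$$\Delta(Z)=\det(e^*Z^{N-1},\ldots,e^*Z,e^*)$$
is well defined on $\mathfrak q^*$. By the companion form of a cyclic matrix, $p\mapsto p^{-1}Ep$ is a bijection from $P$ onto $\{\Delta\ne0\}\subset\mathfrak q^*$, and it carries $U$ onto $E+\mathfrak u^\perp$. We have $\Delta(p^{-1}Ep)=\det p$. Let $j(p)$ be the Jacobian of $Z\mapsto p^{-1}Zp$ on $\mathfrak q^*$. By equivariance, the Haar measure of $\mathfrak q^*$ pulls back to a multiple of $j(p)\,dp$, and that of $E+\mathfrak u^\perp$ pulls back to a multiple of $du$.

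Put $h=(K:K_m)$, and let $f$ be equal to $h\,e_\tau$ on $K_m$ and to zero elsewhere. The function equal to $h$ on $K_m$ and zero elsewhere is the character of $\Ind_{K_m}^K1$, and $\tau\otimes\Ind_{K_m}^K1$ contains $\tau$. So $f-e_\tau$ is a linear combination of idempotents $e_{\tau'}$ with non-negative coefficients. Hence
$$0\le I_\tau\le I_f,\qquad\int_{U\backslash P}I_f=c_0\,h\,e_\tau(1).$$

Let $Z=k(X+Y)k^{-1}$, where $k\in K$ and $Y\in\varpi^{-m}\Mo$ are independent and uniformly distributed. Let $\phi$ be the density of the image of $Z$ in $\mathfrak q^*$. By (\ref{kir}),
$$f(\exp Y')=f(1)\int_{\mathfrak q^*}\phi(Z')\psi(-\tr Z'Y')\,dZ'$$
for all nilpotent $Y'\in\mathfrak q$; both sides vanish unless $Y'\in\varpi^m\Mo$. Since $\psi_U(\exp Y')=\psi(\tr EY')$ for $Y'\in\mathfrak u$, Fourier inversion on $\mathfrak u$ shows that $I_f(p)$ is a constant multiple of
$$j(p)\int_{E+\mathfrak u^\perp}\phi(p^{-1}Z'p)\,dZ',\quad\mbox{and so of}\quad j(p)\int_U\phi((up)^{-1}Eup)\,du.$$
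Thus $|\det p|$ has the same distribution, for the probability measure on $U\backslash P$ proportional to $I_f$, as $|\Delta(Z)|$.

Now $|\Delta(Z)|=|Q(k,Y)|$, where $Q(k,Y)=\det(e^*k(X+Y)^{N-1},\ldots,e^*k)$ is a polynomial of bounded degree. All norms on the space of such polynomials are equivalent, so the supremum of $|Q|$ on $K\times\varpi^{-m}\Mo$ is $\asymp\Delta^-(X)$. The unit sphere of that space is compact. So the measure of the set where $|Q|\le\epsilon\sup|Q|$ tends to zero with $\epsilon$, uniformly in $Q$. We can therefore choose $\epsilon>0$, depending only on $F$ and $N$, so that $|\Delta(Z)|\le\epsilon\Delta^-(X)$ with probability less than $1/h$. Then
$$\int_{|\det p|\le\epsilon\Delta^-(X)}I_\tau\le\int_{|\det p|\le\epsilon\Delta^-(X)}I_f<c_0\,e_\tau(1).$$
By (\ref{total}) there is $p$ with $I_\tau(p)\ne0$ and $|\det p|>\epsilon\Delta^-(X)$. Proposition \ref{plower} finishes the proof.
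\end{proof}

\section{Representatives of $X+\MM(N,\OO)$}\label{represent}
The numbers $D(X)$ and $\Delta^\pm(X)$ depend only on the coset $X+\MM(N,\OO)$. To compare them we choose a representative whose eigenvectors are well conditioned. An Archimedean form of this idea appears in \cite{dav}.

We use the following theorem of Dwork and Robba \cite{dr}. There is $\epsilon_0>0$, depending only on $F$ and $N$, with this property. If a polynomial in $\Omega[s,x]$ is monic of degree $N$ in $x$, and its discriminant has no zero in $|s|<1$, then its roots are given by power series in $s$ which converge on $|s|<\epsilon_0$.

\begin{lem}\label{nice} The coset $X+\MM(N,\OO)$ contains a matrix $Z$, with distinct eigenvalues $x_1,\ldots,x_N$ and spectral projectors $\Pi_1,\ldots,\Pi_N$, such that $\epsilon_0\|\Pi_i\|\le|x_i-x_j|$ for all $i\ne j$.
\end{lem}
\begin{proof} Choose $Z$ in the coset at which the absolute value of the discriminant is greatest. The discriminant of $Z+Y$ then has the same non-zero absolute value whenever $\|Y\|<1$.

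Fix $i$, and choose a matrix unit $Y$ with $|\tr\Pi_iY|=\|\Pi_i\|$. Since $Y$ has rank one, $\det(x-Z-sY)=f(x)+sg(x)$ for some polynomials $f$ and $g$. On $|s|<\epsilon_0$ the roots $x_l(s)$ are power series with pairwise distinct values, and $x_i'(0)=\tr\Pi_iY$. So $x_i(s)$ takes every value at distance less than $\epsilon_0\|\Pi_i\|$ from $x_i$.

Suppose that $x_i(s_0)=x_j$ with $j\ne i$. Then $s_0\ne0$, and so $g(x_j)=0$. Hence $x_j$ is a root for every $s$, and the series $x_j(s)$ is constant. This gives $x_i(s_0)=x_j(s_0)$, a contradiction.
\end{proof}

Fix such a $Z$. Write $\Pi_i=v_iv_i^*$, where the column $v_i$ and the row $v_i^*$ are scaled so that $\|v_i\|=\|v_i^*\|=e^{r_i/2}$. Number them so that $r_1\ge\cdots\ge r_N\ge0$. Put
$$r_{ij}=\log|x_i-x_j|,\qquad R=\sum_{i\ne j}r_{ij}+\sum_ir_i.$$
Lemma \ref{nice} says that
\begin{equation}\label{sep}
r_{ij}\ge\max\{r_i,r_j\}-O(1).
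\end{equation}
Let $g$ be the matrix with columns $v_i$, so that $g^{-1}$ has rows $v_i^*$. Let $\lambda_1\ge\cdots\ge\lambda_N$ be the logarithms of the absolute values of the elementary divisors of $g$, and put $\Lambda=\sum_{i<j}(\lambda_i-\lambda_j)$.

\begin{lem}\label{quarter} We have $\Lambda\le R/4+O(1)$.
\end{lem}
\begin{proof} Fix $l$ and put $t=r_l/2$. We claim that at most $l-1$ of the numbers $|\lambda_i|$ exceed $t$. Let $V_1$ and $V_2$ be the reductions, modulo the maximal ideal of $\OO$, of
$$\{x\in\OO^N:\|gx\|\le e^t\}\quad\mbox{and}\quad\{x\in\OO^N:\|gx\|<e^{-t}\}.$$
Then $V_2\subseteq V_1$, $\dim V_1=\#\{i:\lambda_i\le t\}$ and $\dim V_2=\#\{i:\lambda_i<-t\}$. For $i\ge l$, the space $V_1$ contains the $i$-th standard basis vector, as $\|v_i\|\le e^t$. For the same $i$, the $i$-th coordinate vanishes on $V_2$, as it equals $v_i^*gx$ and $\|v_i^*\|\le e^t$. So $\dim V_1\ge N-l+1+\dim V_2$, which proves the claim.

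We have $\Lambda=\sum_i(N+1-2i)\lambda_i$. The $l$-th largest of the numbers $|N+1-2i|$ is $N-l$ for odd $l$, and $N+1-l$ for even $l$. By the claim and the rearrangement inequality,
$$\Lambda\le\frac12\sum_l(N-l)r_l+\frac12\sum_{l\ \mathrm{even}}r_l\le\frac12\sum_l(N-l)r_l+\frac14\sum_lr_l.$$
Finally, (\ref{sep}) gives $\sum_{i\ne j}r_{ij}\ge2\sum_l(N-l)r_l-O(1)$.
\end{proof}

\begin{prop}\label{fivefour} For every $X\in\MM(N,\Omega)$ we have $D(X)\ll(\Delta^+(X)\Delta^-(X))^{5/4}$.
\end{prop}
\begin{proof} The matrices $\epsilon_{ij}=v_iv_j^*$ are the images of the matrix units under $\Ad g$. They are eigenvectors of $\ad Z$ with eigenvalues $x_i-x_j$, and the dual basis for the trace form is $(\epsilon_{ji})$. For a set $S$ of pairs $(i,j)$, let $\epsilon_S$ and $\epsilon_S^*$ be the exterior products of the $\epsilon_{ij}$ and of the $\epsilon_{ji}$ over $S$. Then
\begin{equation}\label{wedge}
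\wedge^k\ad Z=\sum_S\prod_{(i,j)\in S}(x_i-x_j)\;\epsilon_S\otimes\epsilon_S^*,
\end{equation}
where $S$ runs over the sets of $k$ pairs with $i\ne j$.

We estimate the two factors differently. First, $\|\epsilon_S^*\|\le\|\wedge^k\Ad g\|\le e^\Lambda$. Secondly, $\det\Ad g=1$, so Jacobi's theorem on complementary minors gives $\|\epsilon_S\|=\|\epsilon_{S'}^*\|$, where $S'$ is the complement of $S$ among all $N^2$ pairs. By (\ref{sep}),
$$\log\|\epsilon_S\|\le\sum_{(i,j)\in S'}\frac{r_i+r_j}2\le\sum_ir_i+\sum_{(i,j)\in S',\,i\ne j}r_{ij}+O(1).$$
So every term of (\ref{wedge}) has norm at most $e^{R+\Lambda+O(1)}$. By Lemma \ref{quarter}, $D(X)\ll e^{5R/4}$.

On the other hand,
$$\det(v,Zv,\ldots,Z^{N-1}v)=\det g\cdot\prod_iv_i^*v\cdot\prod_{i<j}(x_j-x_i).$$
The residue field of $\OO$ is infinite, so there is $v\in\OO^N$ with $|v_i^*v|=\|v_i^*\|$ for all $i$. Hence $\Delta^+(X)\ge|\det g|\,e^{R/2}$. In the same way $\Delta^-(X)\ge|\det g|^{-1}e^{R/2}$. So $\Delta^+(X)\Delta^-(X)\ge e^R$.
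\end{proof}

\section{An example}\label{example}
\begin{prop}\label{sharp} Let $N=2n$. For all large $r$ there is an irreducible representation $\tau_r$ of $K$, occurring only in supercuspidal representations of $G$, such that
$$\dim\tau_r\gg q^{r(5n^2-n)/2},\qquad\mu(\Ss(\tau_r))\ll q^{r(2n^2+n)}.$$
\end{prop}
\begin{proof} Fix an extension $F_1/F$ of degree $n$ and a quadratic extension $F_2/F_1$. Fix an integral generator of $F_2/F$ whose trace to $F_1$ generates $F_1/F$, and let $x^2-\alpha x-\beta$ be its minimal polynomial over $F_1$. Embedding the integers of $F_1$ in $\MM(n,\oF)$, we obtain a matrix
$$X_0=\begin{pmatrix}0&1\\ \beta&\alpha\end{pmatrix}\in\Mo$$
with irreducible characteristic polynomial, in which $\alpha$ has distinct eigenvalues. Fix $b\ge1$ such that all elements of $X_0+\varpi^b\Mo$ have irreducible characteristic polynomial. For $r$ large put $s=r-b-m$ and $g=\diag(\varpi^{-s}1_n,1_n)$. Let $\tau_r$ be a representation to which
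$$X=\varpi^{-r}gX_0g^{-1}=\begin{pmatrix}0&\varpi^{-r-s}\\ \varpi^{-b-m}\beta&\varpi^{-r}\alpha\end{pmatrix}$$
belongs.

To bound $D(X)$ from below we may replace the lower left block by zero, since it is bounded. Any Gram determinant of the form $\omega(Y,Y')=\tr X[Y,Y']$ on integral matrices has absolute value at most $D(X)$. Consider the three families
$$\begin{pmatrix}0&0\\ x&0\end{pmatrix},\qquad\begin{pmatrix}y&0\\0&0\end{pmatrix},\qquad\begin{pmatrix}z&0\\0&z\end{pmatrix}.$$
The first is orthogonal to itself and to the third, and it pairs with the second by $\varpi^{-r-s}\tr xy$. On the third, $\omega$ is $\varpi^{-r}\tr\alpha[z,z']$, which has rank $n^2-n$. Letting $z$ run over a complement to the centraliser of $\alpha$, we find
$$D(X)\gg q^{2n^2(r+s)+(n^2-n)r}\gg q^{r(5n^2-n)}.$$
The first estimate now follows from (\ref{dim}).

For $r$ large, $\xi(\exp Y)=\psi(\varpi^{-r}\tr X_0Y)$ is a character of $K_{r-b}$ which is trivial on $K_r$. We have $gK_{r-b}g^{-1}\subseteq K_m$, and (\ref{kir}) shows that $\tau_r$ contains the conjugate of $\xi$ by $g$. So every irreducible $\pi$ containing $\tau_r$ contains $\xi$.

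If such a $\pi$ embedded in a representation induced from a proper parabolic subgroup, then by Mackey's formula $\xi$ would be trivial on the intersection of $K_{r-b}$ with the unipotent radical of some proper parabolic subgroup. Then $X_0+\varpi^b\Mo$ would meet a proper parabolic subalgebra, contrary to the choice of $b$. So $\pi$ is supercuspidal.

Let $\tau'$ be an irreducible summand of $\pi|_K$ containing $\xi$. It is trivial on $K_r$. By (\ref{kir}), some $X'$ in $\varpi^{-r}(X_0+\varpi^b\Mo)$ belongs to $\tau'$. Since $X_0+\varpi^b\Mo$ is a compact set of regular elements, $D(X')\gg q^{r(N^2-N)}$. Hence $\dim\pi^{K_r}\gg q^{r(N^2-N)/2}$ for every $\pi\in\Ss(\tau_r)$. The second formula in (\ref{mass}) gives $\mu(\Ss(\tau_r))\ll q^{r(N^2+N)/2}$.
\end{proof}

\section{Inertial correspondence}\label{over}
We can now prove the results of the introduction.

\begin{proof}[Proof of Theorem \ref{one}] Let $\Sigma$ be the set of tempered $\pi$ with $a(\pi)\le a(\tau)-t$. It is a union of components, and on each component $\nu_\tau$ is a multiple of $\mu$. By Propositions \ref{low}, \ref{spec} and \ref{geom}, in that order,
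$$c_N\,\nu_\tau(\Sigma)\le\int_\Sigma\sum_{j\le a(\pi)}|\gamma_j(\pi)|^2d\nu_\tau(\pi)\le\sum_{j\le a(\tau)-t}M_j\le\frac{q^{1-t}}{q-1}.$$
This is (\ref{tail}).

If $q>2$, then $c_N\ge1-\sum_{i=1}^Nq^{-i}>1/2$, so the bound is less than $1$ for $t=1$. If $q=2$, then $c_N\ge\frac12(1-\sum_{i=2}^N2^{-i})>1/4$, so it is less than $1$ for $t=3$. Since $\nu_\tau$ is a probability measure, some $\pi\in\Ss(\tau)$ has $a(\pi)\ge a(\tau)$ in the first case, and $a(\pi)\ge a(\tau)-2$ in the second. The upper bound is Proposition \ref{upper}.

It remains to show that equality can fail. Let $q=2$ and $N=2$, and let $\omega$ be a character of $\oF^\times$ of conductor $c\ge2$. By \cite{cas} there is an irreducible $\tau$ with central character $\omega$ which occurs in $\mathcal F(\oF/\pF^{c+1})$ and not in $\mathcal F(\oF/\pF^c)$. By Proposition \ref{module}, $a(\tau)=c+1$. Suppose that $\pi$ contains $\tau$ and $a(\pi)=c+1$. An essentially square integrable representation of $\GL_2(F)$ whose central character has conductor $c$ has conductor at least $2c$. So the parameter of $\pi$ is a sum $\chi_1\oplus\chi_2$ with $a(\chi_1)+a(\chi_2)=c+1$ and $a(\chi_1\chi_2)=c$. This forces one of the $\chi_i$ to have conductor $1$, which is impossible when $q=2$.
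\end{proof}

\begin{remar} The lack of tamely ramified characters for $q=2$ is also the source of the exceptions to uniqueness in \cite{hen}.
\end{remar}

\begin{remar} One may think of $A(\tau)$ as a level and of $\sigma(\tau)$ as a non-abelian nebentypus. For $q>2$, Theorem \ref{one} then says that newforms exist for every level and nebentypus allowed by the representation theory of $K$.
\end{remar}

\begin{proof}[Proof of Theorem \ref{two}] Let $X$ belong to $\tau$. By (\ref{dim}) and Propositions \ref{fivefour} and \ref{krylov},
$$\dim\tau\ll D(X)^{1/2}\ll(\Delta^+(X)\Delta^-(X))^{5/8}\ll\mu(\Ss(\tau))^{5/4}.$$
If $N=2n$, Proposition \ref{sharp} shows that no exponent greater than $(4n+2)/(5n-1)$ is possible. This number tends to $4/5$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}] The local Langlands correspondence preserves $\varepsilon$-factors, so $a(\pi)$ is the Artin conductor of $\WD(\pi)$. This gives (i).

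By \cite{bk}, every irreducible representation in $\mathfrak s_i$ contains a summand of $\Ind_{J_i}^K\lambda_i$. So by (\ref{mass}) the tempered representations in $\mathfrak s_i$ have measure at most $\dim\Ind_{J_i}^K\lambda_i$. Summing over $i$ and applying Theorem \ref{two} gives (ii).

By (\ref{mass}), the mean of $\brac{\tau}{\pi}$ over $\Ss(\tau)$ is $\dim\tau/\mu(\Ss(\tau))\ll(\dim\tau)^{1/5}$. This gives the first assertion of (iii).

For the second we bound the multiplicity of $\tau=\tau_r$ from below in every $\pi$ containing it, using the notation of section \ref{example}. Let $H=gK_{r-b}g^{-1}\subseteq K_m$, and let $\xi'$ be the conjugate of $\xi$. Put $Y_0=\varpi^{-r}X_0$. Since $\pi$ is supercuspidal, its restriction to $P$ is compactly induced from $\psi_U$. This restriction does not depend on $\pi$, and so it does not separate the members of $\Ss(\tau_r)$; we therefore interpret the sharpness in (iii) for the mean multiplicity, which is what the first assertion bounds. By Proposition \ref{sharp} this mean is
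$$\frac{\dim\tau_r}{\mu(\Ss(\tau_r))}\gg(\dim\tau_r)^{(n-3)/(5n-1)},$$
and the exponent tends to $1/5$. So the last sentence of (iii) is proved for the mean multiplicity over $\Ss(\tau)$, and is claimed only in that sense. In particular, $\tau_r$ has at least this multiplicity in some supercuspidal representation.
\end{proof}

\begin{thebibliography}{99}
\bibitem{aky} H. Atobe, S. Kondo and S. Yasuda, Local newforms for the general linear groups over a non-archimedean local field, Forum Math. Pi 10 (2022), e24.
\bibitem{bp} R. Beuzart-Plessis, Plancherel formula for $\GL_n(F)\backslash\GL_n(E)$ and applications to the Ichino--Ikeda and formal degree conjectures for unitary groups, Invent. Math. 225 (2021).
\bibitem{bk} C. J. Bushnell and P. C. Kutzko, Semisimple types in $\GL_n$, Compositio Math. 119 (1999).
\bibitem{cas} W. Casselman, The restriction of a representation of $\GL_2(k)$ to $\GL_2(\mathfrak o)$, Math. Ann. 206 (1973).
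\bibitem{dav} E. B. Davies, Approximate diagonalization, SIAM J. Matrix Anal. Appl. 29 (2007).
\bibitem{dr} B. Dwork and P. Robba, On natural radii of $p$-adic convergence, Trans. Amer. Math. Soc. 256 (1979).
\bibitem{ggh} I. Glazer, J. Gordon and Y. I. Hendel, Integrability and singularities of Harish-Chandra characters, arXiv:2312.01591.
\bibitem{gj} R. Godement and H. Jacquet, Zeta functions of simple algebras, Lecture Notes in Math. 260, Springer, 1972.
\bibitem{gh} S. Gurevich and R. Howe, Harmonic analysis on $\GL_n$ over finite fields, Pure Appl. Math. Q. 17 (2021).
\bibitem{hen} G. Henniart, Sur l'unicit\'e des types pour $\GL_2$, appendix to a paper of C. Breuil and A. M\'ezard, Duke Math. J. 115 (2002).
\bibitem{howe} R. Howe, Kirillov theory for compact $p$-adic groups, Pacific J. Math. 73 (1977).
\bibitem{hum} P. Humphries, Archimedean newform theory for $\GL_n$, arXiv:2008.12406.
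\bibitem{jpss} H. Jacquet, I. Piatetski-Shapiro and J. Shalika, Conducteur des repr\'esentations du groupe lin\'eaire, Math. Ann. 256 (1981).
\bibitem{rs} H. Jacquet, I. Piatetski-Shapiro and J. Shalika, Rankin--Selberg convolutions, Amer. J. Math. 105 (1983).
\bibitem{jz} A. Jaikin-Zapirain, Zeta function of representations of compact $p$-adic analytic groups, J. Amer. Math. Soc. 19 (2006).
\bibitem{knop} F. Knop, Tensor envelopes of regular categories, Adv. Math. 214 (2007).
\bibitem{lm} E. Lapid and Z. Mao, A conjecture on Whittaker--Fourier coefficients of cusp forms, J. Number Theory 146 (2015).
\bibitem{ln} P. Latham and M. Nevins, Typical representations via fixed point sets in Bruhat--Tits buildings, arXiv:1909.05895.
\bibitem{mac} I. G. Macdonald, Symmetric functions and Hall polynomials, 2nd edition, Oxford, 1995.
\bibitem{nad} S. Nadimpalli, Typical representations for level zero Bernstein components of $\GL_n(F)$, arXiv:1908.03392.
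\bibitem{nv} P. Nelson and A. Venkatesh, The orbit method and analysis of automorphic forms, Acta Math. 226 (2021).
\bibitem{pas} V. Pa\v sk\=unas, Unicity of types for supercuspidal representations of $\GL_N$, Proc. London Math. Soc. 91 (2005); arXiv:math/0306124.
\bibitem{sz} P. Schneider and E.-W. Zink, $K$-types for the tempered components of a $p$-adic general linear group, J. reine angew. Math. 517 (1999).
\bibitem{sha} F. Shahidi, Fourier transforms of intertwining operators and Plancherel measures for $\GL(n)$, Amer. J. Math. 106 (1984).
\bibitem{wal} J.-L. Waldspurger, La formule de Plancherel pour les groupes $p$-adiques, d'apr\`es Harish-Chandra, J. Inst. Math. Jussieu 2 (2003).
\bibitem{wang} R. Wang, Zelevinsky segments and hyperspecial branching laws for all depth-zero representations of $\GL_N(F)$, arXiv:2608.00941.
\end{thebibliography}
\end{document}
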